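# A short proof of uniqueness for the fractional parabolic inverse problem with a time-dependent magnetic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li proved that partial exterior measurements for $\partial_t+\mathcal R^s_{A(t)}+q(t)$ determine $q$, and determine $A$ up to sign. We give a short proof: send a brief pulse and observe only after it has ended. The proof uses no time discretization, adjoint problem, integral identity or Runge approximation theorem. The well-posedness and the nonlocal unique continuation that it needs are proved here. The argument also removes Li's condition on the midpoints of the two measurement sets, and it is local in time.

## 1. Introduction

### 1.1 Setting

Fix $n\ge2$, $0<s<1$ and $I=[-T,T]$. Fix nonempty open sets $\Omega,W_1,W_2\subset\mathbb R^n$ with
$$\Omega\subset B_r(0),\qquad W_j\cap B_{3r}(0)=\emptyset\quad(j=1,2).$$
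Function spaces are real, and $(\cdot,\cdot)$ and $\|\cdot\|$ are the $L^2$ inner product and norm. Functions on $\Omega$ or $W_j$ are extended by zero. The space $\tilde H^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^n)$, and $H^{-s}(\Omega)$ is its dual.

The kernel $K$ is that of [10], defined in [8, §2.2]. Let $L=-\nabla\cdot(M\nabla)$ on $\mathbb R^n$, where the matrix $M(x)$ is smooth, symmetric, bounded and uniformly positive definite. The heat kernel $p_\tau$ of $L$ is symmetric and satisfies the Gaussian bounds [2, Ch. 3]
$$c\,\tau^{-n/2}e^{-b'|x-y|^2/\tau}\le p_\tau(x,y)\le C\,\tau^{-n/2}e^{-b|x-y|^2/\tau}\tag{1}$$
with positive constants. For a constant $\kappa>0$, put
$$K(x,y)=\kappa\int_0^\infty p_\tau(x,y)\,\frac{d\tau}{\tau^{1+s}}\asymp|x-y|^{-n-2s}.\tag{2}$$
The choice $M=\mathrm{Id}$ gives the kernel of the fractional Laplacian.

For a bounded vector field $A$, let $R_A(x,y)=\cos\big((x-y)\cdot A(\frac{x+y}2)\big)$. The magnetic operator is formally
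$$\mathcal R_A^su(x)=2\,\mathrm{p.v.}\!\int\big(u(x)-R_A(x,y)u(y)\big)K(x,y)\,dy .$$
Its precise definition is the symmetric form on $H^s(\mathbb R^n)$ given in [10, §2.2]. On writing $R_A=1-(1-R_A)$, that form reads
$$\langle\mathcal R_A^su,v\rangle=\mathcal E(u,v)+\iint J_A(x,y)u(y)v(x)\,dx\,dy,\tag{3}$$
where
$$\mathcal E(u,v)=\iint(u(x)-u(y))(v(x)-v(y))K(x,y)\,dx\,dy,\qquad J_A=2(1-R_A)K .$$

Call $(A,q)$ *admissible* if $A\in C(I;L^\infty(\Omega;\mathbb R^n))$ and $q\in C(I;L^\infty(\Omega))$. For $g\in C_c^\infty(W_1\times(-T,T))$, consider
$$\partial_tu+\mathcal R^s_{A(t)}u+q(t)u=0\ \text{ in }\Omega,\qquad u=g\ \text{ outside }\Omega,\qquad u(-T)=0.\tag{4}$$
As in [10], a solution is a function $u=g+w$ with
$$w\in L^2(I;\tilde H^s(\Omega))\cap C(I;L^2(\Omega)),\qquad w'\in L^2(I;H^{-s}(\Omega)),\qquad w(-T)=0,\tag{5}$$
that satisfies the equation in $H^{-s}(\Omega)$ for a.e. $t$. Section 2 shows that there is exactly one. The partial Dirichlet-to-Neumann map is
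$$\Lambda_{A,q}\,g=\mathcal R_A^su\big|_{W_2\times(-T,T)}.$$

### 1.2 Previous results

**Theorem A** (Li [10, Theorem 1.1]). *Let $\Omega$ be a Lipschitz domain. For $j=1,2$, let $A_j,q_j$ be $C^2$ on $I$ with values in $L^\infty$, with $\operatorname{supp}A_j(t)\subset\Omega$ and $q_j\ge c>0$. Assume that*
$$\{(x+y)/2:\ x\in W_1,\ y\in W_2\}\not\subset\Omega.\tag{6}$$
*If $\Lambda_{A_1,q_1}=\Lambda_{A_2,q_2}$, then $q_1=q_2$ and $A_1=\pm A_2$ in $\Omega\times(-T,T)$.*

The sign is understood pointwise, as in [9, §3], on which that part of [10] rests. Nothing more is possible, since multiplying $A$ by a measurable function with values $\pm1$ leaves $R_A$ unchanged.

The proof in [10] follows the scheme of Ghosh, Salo and Uhlmann [6], adapted to the fractional heat equation by Rüland and Salo [14] and to magnetic operators by Li [9]. It constructs solutions by Rothe's method, introduces the backward problem and its Dirichlet-to-Neumann map, and derives an integral identity. It then inserts Runge approximations of forward and backward solutions into that identity. These approximations rest on the nonlocal unique continuation theorem of Ghosh, Lin and Xiao [4], which is quoted.

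I know of no other published route to Theorem A, but two simplifying ideas appear in work on related problems, and I use both.

- In [12], Li treats a Caputo time derivative, with $M=\mathrm{Id}$ and coefficients that are only continuous in time. He observes that the potentials form an $L^2$-bounded perturbation, so that the forward problem is an integral equation. The inverse argument there still uses the backward problem, the integral identity, both Runge approximations and (6).
- For nonmagnetic equations, unique continuation shows directly that solutions with equal exterior data and equal measurements coincide. See [5] and, for a parabolic equation, [11]. The proof in [11] then concludes by space-time Runge approximation.

### 1.3 What is new

**Theorem 1.** *Let $(A_1,q_1)$ and $(A_2,q_2)$ be admissible. Let $t_0\in(-T,T)$ and $0<\delta<T-|t_0|$. Suppose that*
$$\Lambda_{A_1,q_1}g=\Lambda_{A_2,q_2}g\quad\text{on }W_2\times(t_0,t_0+\delta)$$
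*for every $g\in C_c^\infty(W_1\times(t_0-\delta,t_0))$. Then, for a.e. $x\in\Omega$,*
$$q_1(x,t_0)=q_2(x,t_0),\qquad A_1(x,t_0)=\pm A_2(x,t_0).$$

Theorem A follows by applying Theorem 1 at every $t_0$. Boundary regularity, time derivatives of the coefficients and positivity of $q_j$ are not needed. Neither is (6), which is described as necessary in [10, 12] because the argument there requires it. For example, Theorem 1 covers two small balls on opposite sides of $\Omega$, a case that (6) excludes.

The new step is the use of a pulse that ends at time $t_0$, and it does two jobs.

1. As the pulse gets shorter, the state at time $t_0$ tends to an explicit function that does not depend on $A$ or $q$. This replaces Runge approximation, and with it the backward problem.
2. After $t_0$ the source is off, so the measurement contains no direct interaction between $W_1$ and $W_2$. That interaction was the reason for (6).

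Besides textbook analysis and the bounds (1), we use one classical fact about *local* equations.

**Classical unique continuation** (elliptic regularity and Aronszajn [1]). *Let $P$ be a second order elliptic differential operator with smooth real coefficients on a connected open set. A distributional solution of $PU=0$ that vanishes on a nonempty open subset vanishes identically.*

## 2. The forward problem

Let $X=L^2(\Omega)$. We rewrite (4) using three kinds of operators.

**The principal part.** By (2), $\mathcal E(v,v)+\|v\|^2\asymp\|v\|_{H^s}^2$. So the form $\mathcal E$ on $\tilde H^s(\Omega)$ defines a self-adjoint operator $H\ge0$ on $X$. It does not depend on $t$, $A$ or $q$.

**The potentials.** Define
$$V(t)v(x)=q(x,t)v(x)+\int_\Omega J_{A(t)}(x,y)v(y)\,dy,\qquad x\in\Omega .$$
Since $|\cos\alpha-\cos\beta|\le\frac12|\alpha-\beta||\alpha+\beta|$, any two bounded vector fields $A,B$ satisfy
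$$|J_A-J_B|(x,y)\le C\|A-B\|_\infty\|A+B\|_\infty\,|x-y|^{2-2s-n}.$$
The function $|z|^{2-2s-n}$ is locally integrable, $J_0=0$, and $J_A$ is symmetric. By Young's inequality, $V(t)$ is therefore bounded and self-adjoint on $X$, and it is norm continuous in $t$.

**The coupling to the exterior.** Define $N_j:X\to L^2(W_j)$ by
$$N_jv(x)=2\int_\Omega K(x,y)v(y)\,dy,\qquad x\in W_j .$$
It is bounded because $K\in L^2(W_j\times\Omega)$. If $x\in W_j$ and $y\in\Omega$, then $|x+y|/2>r$, so $J_{A(t)}(x,y)=0$. Hence (3) gives
$$\langle\mathcal R^s_{A(t)}v,\phi\rangle=\langle\mathcal R^s_{A(t)}\phi,v\rangle=-(N_jv,\phi),\qquad v\in\tilde H^s(\Omega),\ \phi\in C_c^\infty(W_j).$$

Thus, for $u=g+w$, problem (4) is exactly
$$w'+Hw+V(t)w=F(t),\qquad w(-T)=0,\tag{7}$$
with $F(t)=N_1^*g(t)$ and with $Hw$ understood as the functional $\mathcal E(w,\cdot)$. Moreover,
$$(\Lambda_{A,q}\,g)(t)=-N_2w(t)\quad\text{on every time interval where }g=0.\tag{8}$$

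**Lemma 2.** *Let $F\in C(I;X)$ and $\mu=\max_I\|V(t)\|$. Then (7) has exactly one solution in the class (5). It satisfies*
$$w(t)=\int_{-T}^te^{-(t-\tau)H}\big(F(\tau)-V(\tau)w(\tau)\big)\,d\tau,\tag{9}$$
$$\|w(t)\|\le e^{2T\mu}\int_{-T}^t\|F(\tau)\|\,d\tau.\tag{10}$$

*Proof.* First let $V=0$. The embedding $\tilde H^s(\Omega)\subset X$ is compact, so $H$ has an orthonormal eigenbasis with eigenvalues $\lambda_m\ge0$. The coefficients of any solution obey $w_m'+\lambda_mw_m=F_m$ and $w_m(-T)=0$, which forces (9). Conversely, (9) defines a function in $C(I;X)$ whose coefficients obey these equations. Squaring and integrating them gives
$$\int_I\big((w_m')^2+\lambda_m^2w_m^2\big)\,dt+\lambda_mw_m(T)^2=\int_IF_m^2\,dt .$$
Summing over $m$ shows that $w',Hw\in L^2(I;X)$. So $w$ is a solution in the class (5).

For general $V$, apply this with $F-Vw$ in place of $F$. It shows that the solutions of (7) are exactly the solutions $w\in C(I;X)$ of (9). Write (9) as $w+\mathcal Tw=w^0$, where $w^0$ is the solution for $V=0$. Since $\|\mathcal Tv(t)\|\le\mu\int_{-T}^t\|v(\tau)\|\,d\tau$, iteration gives
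$$\|\mathcal T^kv(t)\|\le\frac{(2T\mu)^k}{k!}\max_{\tau\le t}\|v(\tau)\| .$$
Hence $1+\mathcal T$ has the inverse $\sum_k(-\mathcal T)^k$ on $C(I;X)$, and (10) follows. ∎

## 3. The coupling is injective

The next lemma is the form of the nonlocal unique continuation theorem of [4] that we need. Its proof uses the extension formula of Stinga and Torrea [15]. It is a variant of the heat semigroup argument of Ghosh and Uhlmann [7] and of Feizmohammadi, Ghosh, Krupchyk and Uhlmann [3]; see also [13, Proposition 4.1].

**Lemma 3.** *$N_1$ and $N_2$ are injective.*

*Proof.* Let $N_jf=0$. For $\rho>0$, define $U(\rho)\in L^2(\mathbb R^n)$ by
$$U(\rho)=\int_0^\infty e^{-\rho/\tau}\,\tau^{-1-s}\,e^{-\tau L}f\,d\tau,$$
and put $U_\phi(\rho)=(U(\rho),\phi)$ for $\phi\in C_c^\infty(\mathbb R^n)$. The weight $\omega=e^{-\rho/\tau}\tau^{-1-s}$ vanishes as $\tau\to0$ and as $\tau\to\infty$, and $\partial_\tau\omega=\rho\,\partial_\rho^2\omega+(1+s)\partial_\rho\omega$. Also $(e^{-\tau L}f,L\phi)=-\partial_\tau(e^{-\tau L}f,\phi)$. One integration by parts in $\tau$ gives
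$$\rho\,U_\phi''+(1+s)U_\phi'=U_{L\phi}.\tag{11}$$
So $U$ is a distributional solution of the elliptic equation
$$\rho\,\partial_\rho^2U+(1+s)\partial_\rho U+\nabla\cdot(M\nabla U)=0\quad\text{in }\mathbb R^n\times(0,\infty).$$

Now let $\phi\in C_c^\infty(W_j)$, and note that $L\phi\in C_c^\infty(W_j)$ too. Since $\operatorname{dist}(W_j,\Omega)\ge2r$, the bound (1) gives $|(e^{-\tau L}f,\phi)|\le C_{f,\phi}\,e^{-a/\tau}$ with $a=2br^2$. The integral defining $U_\phi$ is therefore holomorphic in $\operatorname{Re}\rho>-a$. Let $c_m(\phi)$ be its Taylor coefficients at $0$. By (2) and (11),
$$c_0(\phi)=\frac{(N_jf,\phi)}{2\kappa}=0,\qquad (m+1)(m+1+s)\,c_{m+1}(\phi)=c_m(L\phi).$$
By induction on $m$, we get $c_m(\phi)=0$ for all $m$ and all such $\phi$.

Thus $U=0$ on $W_j\times(0,\infty)$, and classical unique continuation gives $U\equiv0$. Finally, substituting $\tau=\rho\sigma$ and letting $\rho\to0$,
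$$0=\rho^sU(\rho)=\int_0^\infty e^{-1/\sigma}\sigma^{-1-s}\,e^{-\rho\sigma L}f\,d\sigma\ \longrightarrow\ \Gamma(s)f\quad\text{in }L^2 .$$
So $f=0$. ∎

## 4. Proof of Theorem 1

Let $V_j(t)$ be the operator attached to $(A_j,q_j)$, and put $D=V_1(t_0)-V_2(t_0)$.

**Step 1: send a pulse.** Fix $\phi\in C_c^\infty(W_1)$ and put $f=N_1^*\phi$. For $0<\varepsilon<\delta$, choose $\theta_\varepsilon\in C_c^\infty((t_0-\varepsilon,t_0))$ with $\theta_\varepsilon\ge0$ and $\int\theta_\varepsilon=1$. Take $g(x,t)=\theta_\varepsilon(t)\phi(x)$, and let $w_j^\varepsilon$ solve (7) with $V=V_j$ and $F=\theta_\varepsilon f$.

By (10), $w_j^\varepsilon$ vanishes before time $t_0-\varepsilon$ and is bounded in $X$ uniformly in $t$ and $\varepsilon$. So (9) gives
$$\|w_j^\varepsilon(t_0)-f\|\le\max_{0\le\tau\le\varepsilon}\|e^{-\tau H}f-f\|+C\varepsilon\ \longrightarrow\ 0\qquad(\varepsilon\to0).\tag{12}$$

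**Step 2: observe afterwards.** On $(t_0,t_0+\delta)$ we have $g=0$. By (8) and the hypothesis, $N_2w_1^\varepsilon=N_2w_2^\varepsilon$ there, and so $w_1^\varepsilon=w_2^\varepsilon$ there by Lemma 3. Subtracting the two equations (7) leaves
$$\big(V_1(t)-V_2(t)\big)w_1^\varepsilon(t)=0\quad\text{for a.e. }t\in(t_0,t_0+\delta).$$
The left side is continuous in $t$, so $Dw_1^\varepsilon(t_0)=0$. By (12), $DN_1^*\phi=0$.

Since $D$ is self-adjoint, $(N_1Dv,\phi)=(v,DN_1^*\phi)=0$ for all $v\in X$ and all $\phi\in C_c^\infty(W_1)$. Lemma 3 now gives $D=0$.

**Step 3: read off the potentials.** All coefficients are now evaluated at $t_0$. For disjoint cubes $Q,Q'\subset\Omega$,
$$0=(D1_{Q'},1_Q)=\iint_{Q\times Q'}(J_{A_1}-J_{A_2})\,dx\,dy .$$
Lebesgue differentiation at points off the diagonal gives $J_{A_1}=J_{A_2}$ a.e. in $\Omega\times\Omega$. Hence $q_1-q_2=D1_\Omega=0$.

Since $K>0$, we also have $R_{A_1}=R_{A_2}$ a.e. in $\Omega\times\Omega$. Put $z=(x+y)/2$ and $h=x-y$. By Fubini's theorem, for a.e. $z\in\Omega$ the identity
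$$\cos\big(h\cdot A_1(z)\big)=\cos\big(h\cdot A_2(z)\big)$$
holds for almost all small $h$, and by continuity for all small $h$. Comparing the quadratic Taylor terms gives
$$\big(h\cdot(A_1(z)-A_2(z))\big)\,\big(h\cdot(A_1(z)+A_2(z))\big)=0\qquad\text{for all }h\in\mathbb R^n .$$
A product of two linear forms vanishes identically only if one of them does. So $A_1(z)=\pm A_2(z)$. This proves Theorem 1, and with it Theorem A. ∎

## 5. Comparison with the original proof

| Task | In [10] | Here |
|---|---|---|
| Solve the forward problem | Rothe's method, discrete Grönwall estimates, weak limits | Duhamel's formula (Lemma 2) |
| Nonlocal unique continuation | Quoted; rests on the analysis of a degenerate elliptic equation in [4] | Proved from a Taylor recursion and the classical local theorem (Lemma 3) |
| Produce enough solutions | Forward and backward space-time Runge approximation | The estimate (12) |
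| Use the measurements | Adjoint Dirichlet-to-Neumann map, integral identity, condition (6) | Subtract the equations after the pulse |
| Recover $A$ and $q$ | Two nested approximation arguments | The single operator identity $D=0$ |
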